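\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Adjoint and twisted bicanonical systems]
{Adjoint and twisted bicanonical linear systems on surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{add}[thm]{Addendum}
\newtheorem{setup}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{thm}

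\begin{document}
\begin{abstract}
On a surface $S$ of general type, the adjoint system $|K_S+L|$ of a nef
divisor $L$ with $L^2\geq 3$ defines a generically finite map. The bound is
optimal, even for ample $L$, and the exceptions with $L^2=2$ are of three
types. We deduce that Xiao's theorem on the bicanonical map holds for
all numerically trivial twists of $2K_S$, with exactly one new family of
exceptions, formed by Campedelli surfaces with four nodes.
\end{abstract}
\maketitle

\section*{\bf Introduction}

Let $S$ be a smooth projective surface of general type and $L$ a nef and big
divisor on $S$. Vanishing and Riemann--Roch give
$$h^0(K_S+L)=\chi(\sO_S)+\tfrac12L\cdot(K_S+L)\geq 2,$$
so the image of the adjoint map $\varphi_{K_S+L}$ is a curve or a surface. For
$S$ minimal and $L=K_S$, Xiao \cite{X1} showed that it is a surface exactly when
$p_2(S)>2$. Other proofs are due to Chen and Viehweg \cite{CV} and to Mendes
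Lopes \cite{ML}. Here we allow $L$ to be arbitrary, and in particular to have no
sections.

\begin{thm}\label{T:main}
Let $S$ be a smooth projective surface of general type and $L$ a nef divisor
with $L^2\geq 3$. Then $\varphi_{K_S+L}$ is generically finite.
\end{thm}

This fails for $L^2=2$. To describe how, note that a $(-1)$-curve $E$ with
$L\cdot E=0$ can be contracted without changing the adjoint map.

\begin{add}\label{A:two}
Let $L$ be nef with $L^2=2$ and with $L\cdot E>0$ for all $(-1)$-curves $E$. If
$\varphi_{K_S+L}$ is not generically finite, then $|K_S+L|$ is composite with a
rational pencil $|C|$, and one of the following holds.
\begin{enumerate}
\item[(a)] $|C|$ is a base point free pencil of genus $2$ with $L\cdot C=1$ and
$H^1(C-L)\neq0$. Moreover $\pi_1(S)$ has a representation in $PU(2)$ without
fixed point on $\bP^1$.
\item[(b)] $L\sim K_S+\eta$ for a quadrangular pair $(S,\eta)$.
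\item[(c)] $\chi(\sO_S)=1$, $K_S^2\geq5$ and $4\leq h^0(K_S+L)\leq 6$. Either
$g(C)=4$ and $K_S\equiv 2L\equiv 2C$, or $g(C)=3$ and $C^2=1$.
\end{enumerate}
Each of (a), (b) and (c) occurs. In (a) the dimension $h^0(K_S+L)$ is
unbounded, and (c) occurs with $L$ ample and $g(C)=4$.
\end{add}

The quadrangular pairs are defined in Example \ref{E:quad}. Their surfaces are
classical Campedelli surfaces, with $p_g=0$ and $K_S^2=2$. They are
$(\Z/2)^3$-covers of the plane, branched along the six sides of a complete
quadrangle and a seventh line. The class $\eta$ has order two. Xiao's theorem is
therefore the case $\eta=0$ of the next one.

\begin{thm}\label{T:twist}
Let $S$ be a minimal surface of general type and $\eta$ a numerically trivial
divisor. Then $\varphi_{2K_S+\eta}$ is generically finite if and only if
$p_2(S)>2$ and $(S,\eta)$ is not a quadrangular pair.
\end{thm}

The closest earlier result on adjoint systems is Proposition 2.1 of \cite{CV},
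which gives generic finiteness when $h^0(L)>2$. Reider's theorem \cite{Rdr}
applies from $L^2\geq5$ on. In that range Theorem \ref{T:main} follows quickly
from the $\Q$-divisor argument of \cite{CV}, which is our first step. To reach
the optimal bound we add two tools. One is the lattice spanned by the
reducible fibres of a genus $2$ fibration, read off from Horikawa's double
covers \cite{Hor}. The other is a projectively flat bundle of rank two. The
idea of using Donaldson's theorem when Bogomolov's inequality is an equality
comes from Kotschick \cite{Kot}, see also \cite{CT}.

Section 2 treats twisted bicanonical systems. Section 3 contains the examples
for (a) and (c) and a partial result for $L^2=1$. We do not classify the
exceptions with $L^2=1$, and we do not know whether genus $3$ occurs in (c).\\

We work over $\C$ and write $\sim$ and $\equiv$ for linear and numerical
equivalence. We abbreviate $K=K_S$, $\chi=\chi(\sO_S)$ and
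$H^i(D)=H^i(S,\sO_S(D))$. Fibrations have connected fibres.

\section{\bf Proof of Theorem \ref{T:main}}

On a surface the Kawamata--Viehweg vanishing theorem needs no normal crossing
hypothesis (see \cite{CV}, 1.1 and 1.2).

\begin{thm}\label{KV}
Let $M$ be a divisor and $D$ an effective $\Q$-divisor on a smooth projective
surface. If $M-D$ is nef and big, then $H^i(K+M-\lfloor D\rfloor)=0$ for $i>0$.
\end{thm}

Surfaces of general type satisfy $\chi\geq1$ and $K^2\leq9\chi$. A surface
fibred in curves of genus $g\geq2$ over a curve of genus $b$ satisfies
$\chi\geq(g-1)(b-1)$, and $q<g+b$ unless it is birational to the product of the
base and a fibre (Beauville's appendix to \cite{Deb}).

We have to study the following situation. The condition on $h^0$ is automatic
for $L^2\geq2$, because $K\cdot L>0$.

\begin{setup}\label{ass}
$S$ is of general type, $L$ is nef and big, and $L\cdot E>0$ for every
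$(-1)$-curve $E$. One has $h^0(K+L)\geq3$, and $|K+L|$ is composite with a
pencil whose general member $C$ is irreducible.
\end{setup}

Then $K+L$ is nef, since the only curves with $K\cdot E<0$ are $(-1)$-curves.
Let $Z$ be the fixed part of $|K+L|$ and put $d=\frac12L\cdot(K+L)$.

\begin{prop}\label{P:num}
Assume \ref{ass}.
\begin{enumerate}
\item[(i)] The pencil is rational, and $K+L\sim aC+Z$ with $a=\chi+d-1$.
\item[(ii)] $L-C$ is not big.
\item[(iii)] $L\cdot C$ is $1$ or $2$. If it is $2$, then $\chi=1$, every
component $\Theta$ of $Z$ has $L\cdot\Theta=0$ and $K\cdot\Theta\geq0$, and
\begin{gather}
K\cdot L=2a-L^2,\qquad K^2=L^2+a(K\cdot C-2)+K\cdot Z,\label{eq:K}\\
C\cdot Z=K\cdot C+2-aC^2\geq0.\label{eq:CZ}
\end{gather}
\end{enumerate}
\end{prop}

\begin{proof}
(i) An irrational pencil is a fibration $f:S\to B$ with $b=g(B)\geq1$. The
bundle $\sE=f_*\sO_S(K+L)$ has rank at least two, and all its sections lie in a
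line subbundle $\sA$. Put $\sQ=\sE/\sA$. By \ref{KV}, both
$H^1(B,\sE\otimes\alpha)$ and $H^1(B,\sQ\otimes\alpha)$ vanish for all
$\alpha\in\Pic^0(B)$. In particular $\chi(\sQ)=h^0(\sQ)=h^1(\sA)$.

If $b=1$ this gives $\deg\sQ=0$. By Atiyah's classification some
$\sQ\otimes\alpha$ has a section, hence non-zero $H^1$, a contradiction. Let
$b\geq2$. The bundle $\sE\otimes\omega_B^{-1}$ is nef, by Fujita's theorem
\cite{Fuj} applied to the cyclic cover given by a klt $\Q$-divisor
$\Q$-linearly equivalent to $L$. Thus $h^1(\sA)=\chi(\sQ)\geq b-1$. This is
impossible, since $h^0(\sA)\geq3$ and a special line bundle has
$h^0+h^1\leq b+1$. So the pencil is rational, and $a=h^0(K+L)-1$.

(ii) We argue as in \cite{CV}, 1.4. Let $\pi:S'\to S$ resolve the base points
of $|C|$, and let $F$ be a general fibre on $S'$. If $L-C$ is big, then
$\pi^*L-F\equiv A+D$ with $\Q$-divisors $A$ ample and $D$ effective. We may
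assume that $F$ is not a component of $D$. By \ref{KV} the system
$|K_{S'}+\pi^*L-\lfloor D\rfloor|$ cuts out on $F$ a complete system $|K_F+M|$
with $\deg M\geq A\cdot F>0$. Since $h^0(F,K_F+M)\geq g(F)\geq2$, the adjoint
map is not constant on $F$, a contradiction.

(iii) We have $2d=(\chi+d-1)L\cdot C+L\cdot Z$ and $L\cdot C>0$. Hence
$L\cdot C\leq2$, and equality forces $\chi=1$, $a=d$ and $L\cdot Z=0$. The rest
follows from the nefness of $K+L$ and by intersecting $K+L\sim aC+Z$ with $L$,
$K$ and $C$.
\end{proof}

The next proposition settles the case $L\cdot C=1$. It will also be needed on
a blowing up of $S$ when $L\cdot C=2$, so we do not assume nefness.

\begin{prop}\label{P:flat}
Let $S$ be of general type, and let $f:S\to\bP^1$ be a fibration whose general
fibre $F$ has genus $g$. Let $L$ be a divisor with
$$L^2=2,\qquad L\cdot F=1,\qquad H^1(K+L)=0,$$
such that $H^0(K+L)\to H^0(F,K_F+L|_F)$ has rank one. Then $g=2$,
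$H^1(F-L)\neq0$, and $\pi_1(S)$ has a representation in $PU(2)$ without fixed
point on $\bP^1$.
\end{prop}

\begin{proof}
Put $N=L-F$, so that $N^2=0$ and $N\cdot F=1$. Since $h^0(F,K_F+L|_F)=g$, the
restriction sequence and Serre duality give
$$h^1(-N)=h^1(K+N)=g-1>0.$$

\begin{claim}\label{C:metric}
$\sO_S(N)$ has a smooth hermitian metric with semipositive curvature form
$\vartheta$, and $\pi_1(S)$ has a representation as stated.
\end{claim}

\begin{proof}
A non-zero class in $H^1(-N)$ defines an extension
$$0\longrightarrow\sO_S\longrightarrow\sV\longrightarrow\sO_S(N)
\longrightarrow0.$$
It does not split on $F$, because $H^1(-N-F)=H^1(-L)=0$. Hence every invertible
subsheaf $\sO_S(M)\subset\sV$ has $M\cdot F\leq0$, that is
$(2M-N)\cdot F\leq-1$. Fix an ample divisor $A$. As $\sO_S(M)$ injects into
$\sO_S$ or into $\sO_S(N)$, one has $(2M-N)\cdot A\leq|N\cdot A|$. So $\sV$ is
slope stable for $A+nF$ as soon as $n>|N\cdot A|$.

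By Donaldson \cite{Don} a stable bundle carries a Hermite--Einstein metric.
Here $c_1(\sV)^2=4c_2(\sV)=0$, so by the equality case of L\"ubke's inequality
the metric is projectively flat: its curvature is a scalar form $\vartheta_0$.
The projective holonomy is a representation in $PU(2)$, and a fixed point would
split $\sV$. The induced metrics on the subbundle $\sO_S$ and on the quotient
$\sO_S(N)$ have curvature $\leq\vartheta_0$ and $\geq\vartheta_0$ respectively.
Their ratio is the required metric.
\end{proof}

In particular $N$ and $L$ are nef. A curve orthogonal to $L$ is orthogonal to
$N$ and $F$, so after contracting $(-1)$-curves we may assume that $K+L$ is nef.
From now on suppose that $g\geq3$.

Put $\nu=K\cdot N>0$. By hypothesis $|K+L|=|aF|+Z$, and Riemann--Roch gives
$a=\chi+g-1+\nu/2$. Since $N$ is nef, $a\leq N\cdot(K+L)=\nu+1$. Therefore
\begin{equation}\label{eq:up}
\chi\leq\frac\nu2+2-g<\frac\nu2.
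\end{equation}

\begin{claim}\label{C:second}
One has $g=3$, and there is a fibration $h:S\to\bP^1$, with general fibre $H$
and with five double fibres $2\Phi_1,\dots,2\Phi_5$, such that
$$H\cdot F=2,\qquad N\sim3H-\Phi_1-\dots-\Phi_5.$$
\end{claim}

\begin{proof}
Let $\nabla$ be the Chern connection of the metric in \ref{C:metric}. By the
Bochner--Kodaira--Nakano identity a harmonic $(2,1)$-form with values in
$\sO_S(N)$ is killed by the adjoints of both parts of $\nabla$. Its Hodge star
is thus a holomorphic $1$-form $u$ with values in $\sO_S(N)$ and with
$\nabla u=0$ (see \cite{Tak}, \cite{DPS}, \cite{Wu}). We obtain a space
$W\subset H^0(S,\Omega^1_S(N))$ of such forms, of dimension $g-1\geq2$. Applying
$\nabla$ once more gives $\vartheta\wedge u=0$ for $u\in W$.

We now argue as in the theorem of Castelnuovo and de Franchis. Since
$N\cdot F=1$, the form $\vartheta$ is non-zero on some open set. There any two
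elements of $W$ have wedge product zero, and so they do on all of $S$. Fix
$0\neq u_0\in W$. Every $u\in W$ equals $\phi u_0$ for a rational function
$\phi$, and $d\phi\wedge u_0=0$.

Choose a non-constant such $\phi$, and let $H$ be an irreducible general member
of the pencil it is composed with. Then $\vartheta\wedge d\phi=0$, so
$\vartheta$ restricts to zero on $H$ and $N\cdot H=0$. By the Index Theorem
$H\equiv mN$ with $m=H\cdot F$. So $H^2=0$, and the pencil is a fibration
$h:S\to B$ onto a curve of genus $b$. One has $m\geq2$, because $H$ is not
rational.

Write $u_0=h^*\omega_0\otimes s$, with $\omega_0$ a rational $1$-form on $B$ and
$s$ a rational section of $\sO_S(N)$. The section $s$ has no poles dominating
$B$. As $N\cdot H=0$, it has no such zeros either. Since $N^2=0$, Zariski's lemma
shows that its divisor is $h^*\Delta$ for a $\Q$-divisor $\Delta=\sum c_yy$ of
degree $1/m$. If $m_y$ is the greatest common divisor of the multiplicities in
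$h^*y$, then $m_yc_y\in\Z$.

Every $u\in W$ has the form $h^*\omega\otimes s$. Along a component of
multiplicity $\mu$ of $h^*y$ it has order $\mu(\ord_y\omega+1+c_y)-1\geq0$.
Hence $\ord_y\omega+\lceil c_y\rceil\geq0$, and
$$g-1\leq h^0(B,K_B+\lceil\Delta\rceil)=b-1+\deg\lceil\Delta\rceil.$$
Since $\lceil c_y\rceil-c_y\leq1-1/m_y$, we find
\begin{equation}\label{eq:orb}
\kappa:=2b-2+\sum_y\Bigl(1-\frac1{m_y}\Bigr)\geq g+b-2-\frac1m>0.
\end{equation}
So there is a finite Galois cover $B'\to B$ with ramification index exactly
$m_y$ over each $y$. The normalization of $S\times_BB'$ is \'etale over $S$. Its
holomorphic Euler characteristic is at least $(g(H)-1)(g(B')-1)$. Dividing by
the degree, we get
$$\chi\geq(g(H)-1)\frac\kappa2=\frac{m\kappa\nu}4.$$
By (\ref{eq:up}) one has $m\kappa<2$. Then (\ref{eq:orb}) leaves only $m=2$,
$g=3$ and $b=0$. All $m_y$ divide $m=2$, and $1\leq2\kappa<2$, so there are
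exactly five double fibres and (\ref{eq:orb}) is an equality. Thus
$\deg\lceil\Delta\rceil=3$, and $c_y\notin\Z$ at each of the five points.
\end{proof}

The morphism $(f,h):S\to\bP^1\times\bP^1$ has degree two, and it induces the
hyperelliptic map on $F$. Each $\Phi_i$ contains exactly one section $\Gamma_i$
of $f$, which meets $F$ in a Weierstrass point.

A section of $\sO_S(K+L)$ is a $2$-form with poles bounded by $F+3H$ which
vanishes on the $\Phi_i$. Its trace is a section of $\sO(-1,1)$, hence zero. So
the form is anti-invariant under the covering involution. An anti-invariant
$1$-form on a hyperelliptic curve has even order at each Weierstrass point.
Consequently the $2$-form vanishes at least twice along $\Gamma_i$, which means
$Z\geq\Gamma_1+\dots+\Gamma_5$.

Since $N\cdot\Gamma_i=0$ and $Z\cdot F=5$, each $\Gamma_i$ has multiplicity one
in $Z$ and
$$K\cdot\Gamma_i+1=(K+L)\cdot\Gamma_i\geq a+\Gamma_i^2=a-2-K\cdot\Gamma_i.$$
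So $(K+L)\cdot\Gamma_i\geq(a-1)/2$. As $K+L$ is nef,
$$K^2+2\nu+10=(K+L)^2\geq5a+\tfrac52(a-1).$$
Substituting $a=\chi+2+\nu/2$, and using $\nu\geq2\chi+2$ from (\ref{eq:up}), we
obtain
$$K^2\geq\tfrac{15}2\chi+\tfrac74\nu+\tfrac52\geq11\chi+6.$$
This contradicts $K^2\leq9\chi$, and \ref{P:flat} is proved.
\end{proof}

For $L\cdot C=2$ we need some facts on surfaces with $\chi=1$. A minimal
irregular surface of general type has $K^2\geq2p_g$ by \cite{Deb}. If
$K^2\leq2$, this leaves only $p_g=q=1$ and $K^2=2$. In that case the Albanese map
$\alpha$ is a fibration of genus $2$, and $\alpha_*\omega_S$ is indecomposable of
rank two and degree one (\cite{Cat2}, \cite{Hor5}).

\begin{lem}\label{L:para}
Let $S$ be minimal of general type with $\chi=1$ and $K^2\leq2$. Then
$h^0(K+\eta)\leq1$ for all $\eta\equiv0$.
\end{lem}

\begin{proof}
Let $q=0$. Then $p_g=0$, and a non-trivial $\eta$ is a torsion class. As $S$ has
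no irregular \'etale cover (\cite{Bea}, 5.8), one has $h^1(-\eta)=0$ and
$h^0(K+\eta)=1$. This is Xiao's observation, see \cite{CV}, 1.3.

Let $q=1$, and let $G$ be a general fibre of $\alpha$. A fibration of genus $2$
has no multiple fibres. So if $\eta|_G$ is trivial, $\eta$ is a pullback from the
Albanese curve, and $h^0(K+\eta)=1$. Otherwise $\alpha_*\sO_S(K+\eta)$ is
invertible. If it had two sections, its degree would be at least two, giving
$K^2\geq2K\cdot G=4$.
\end{proof}

The next lemma restates part of Horikawa's description \cite{Hor} of genus $2$
fibrations. The bound on $K^2$ at its end is due to Xiao \cite{X2}.

\begin{lem}\label{L:tails}
Let $f:S\to\bP^1$ be a relatively minimal fibration of genus $2$ on a surface
of general type, with fibre $F$ and hyperelliptic involution $\iota$. Put
$s=K^2-2\chi+6$. There are isolated fixed points $p_1,\dots,p_s$ of $\iota$ and
$\iota$-invariant effective divisors $A_1,\dots,A_s$, each a subdivisor of a
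fibre, with
$$K\cdot A_i=1,\qquad A_i\cdot A_j=-\delta_{ij}.$$
The multiplicity of $A_i$ at $p_j$ is odd exactly when $i=j$, and all fibres have
even multiplicity at $p_j$.

If $\chi=1$, then $q\leq1$ and $K^2\leq2+q$. If moreover $K^2=3$, the classes
$A_1,\dots,A_7$ form a basis of $F^\perp/\Q F$, where $F^\perp$ is taken in the
rational N\'eron--Severi group.
\end{lem}

\begin{proof}
$S$ is birational to a normal double cover of a $\bP^1$-bundle $P\to\bP^1$,
with branch curve $R$ of degree six on the rulings. An elementary
transformation at a point of multiplicity $\geq4$ of $R$ lowers $\chi(\sO)$ of
the double cover, which is bounded below by $\chi(\sO_S)$. So we may assume that
$R$ has at most triple points.

Let $\theta:\tilde S\to\tilde P$ be the canonical resolution. At each centre of
$\tilde P\to P$ the branch divisor has multiplicity at most four. The centres of
multiplicity four are the second members of disjoint pairs $(x_i,x_i')$ of
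consecutive triple points of the strict transform of $R$. Let $e_i$ and $e_i'$ be
the corresponding total exceptional divisors. Then $e_i-e_i'$ is a $(-2)$-curve
in the branch locus, so $\theta^*(e_i-e_i')=2X_i$ for disjoint $(-1)$-curves
$X_i$.

Let $\rho$ be the contraction of the $X_i$. The canonical class of the
contracted surface pulls back to
$$\theta^*\Bigl(\Sigma-\frac12\sum_i(e_i+e_i')\Bigr),$$
where $\Sigma$ comes from $P$ and has degree one on the rulings. A ruling passes
through at most two of the points $x_i,x_i'$. At most one of these points is
proximate to a given centre, and then that centre is itself among them. So the
class is non-negative on all vertical curves, and the contracted surface is $S$.
The double cover of $P$ has $K^2=2\chi-6$, and each pair lowers both $\chi$ and
$K^2$ by one. Hence there are $s$ pairs.

Put $p_i=\rho(X_i)$ and $A_i=\rho_*\theta^*e_i'$. Then
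$$\rho^*A_i=\theta^*e_i'+X_i=\tfrac12\theta^*(e_i+e_i'),$$
which gives the intersection numbers. The assertions on multiplicities hold
because a divisor pulled back by $\theta$ has even coefficient along $X_j$.

Finally let $\chi=1$. We have $q\leq1$, since $S$ is not ruled. The classes
$K,F,A_1,\dots,A_s$ are independent, so
$$K^2+6=s+2\leq h^{1,1}(S)=10-K^2+2q.$$
For $K^2=3$ equality holds.
\end{proof}

The form on $F^\perp/\Q F$ is negative definite. So every divisor $D$ with
$D\cdot F=0$ satisfies
\begin{equation}\label{eq:bessel}
-D^2\geq\sum_i(D\cdot A_i)^2,
\end{equation}
with equality if and only if $D+\sum_i(D\cdot A_i)A_i$ is numerically a rational
multiple of $F$.

\begin{prop}\label{P:g2}
In \ref{ass}, let $L^2\geq2$, $L\cdot C=K\cdot C=2$ and $C^2=0$. Then
\begin{enumerate}
\item[(i)] $S$ is minimal, $K^2=2$, $p_g=q=0$ and $L\equiv K$;
\item[(ii)] $a=2$, and $Z$ is the sum of four disjoint $(-2)$-curves $\Gamma_j$
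with $\Gamma_j\cdot C=1$;
\item[(iii)] $L-K$ is a non-zero element of a subgroup $T\cong(\Z/2)^3$ of
$\Pic(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
The pencil is a fibration $f:S\to\bP^1$ of genus $2$. Let $S_0$ be its
relatively minimal model. By (\ref{eq:K}) and \ref{L:tails},
\begin{equation}\label{eq:chain}
2\leq L^2+K\cdot Z=K^2\leq K_{S_0}^2\leq3.
\end{equation}
So $K\cdot Z\leq1$. The components of $Z$ are orthogonal to $L$, hence span a
negative definite lattice, and those orthogonal to $K$ are $(-2)$-curves.

\begin{claim}\label{C:sec}
$Z$ contains a horizontal $(-2)$-curve, and each such curve is a section of $f$.
\end{claim}

\begin{proof}
For a component $\Theta$ of $Z$ one has $L\cdot(C+\Theta)=2$, so the Index
Theorem gives
$$L^2\,(2C\cdot\Theta+\Theta^2)\leq4.$$
If $\Theta$ is a $(-2)$-curve with $C\cdot\Theta\geq2$, this forces $L^2=2$ and
$L\equiv C+\Theta$. Then $K\cdot L=2$, and $K^2\geq2$ yields
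$K\equiv L\equiv C+\Theta$, contrary to \ref{L:para}.

Suppose that $Z$ has no horizontal $(-2)$-curve. Since $Z\cdot C=4$, its
horizontal part is then a single reduced curve $\Theta$ with $K\cdot\Theta=1$ and
$C\cdot\Theta=4$. As $\Theta^2\geq-3$, the inequality fails.
\end{proof}

\begin{claim}\label{C:fix}
$S=S_0$, $K^2=L^2=2$ and $K\cdot Z=0$. Every section $\Gamma$ with
$\Gamma^2=-2$ is pointwise fixed by $\iota$ and meets no other $(-2)$-curve
of $Z$.
\end{claim}

\begin{proof}
Let $\Gamma$ be a section on $S_0$. The divisor $D=K_{S_0}-2\Gamma$ is
orthogonal to the fibre, all $D\cdot A_i$ are odd, and
$$-D^2=-K_{S_0}^2-8-8\Gamma^2.$$
If $K_{S_0}^2=3$, then $-D^2$ is congruent to $5$ modulo $8$. But by
\ref{L:tails} it is a sum of seven odd squares. So $K_{S_0}^2=2$, and
(\ref{eq:chain}) gives the first assertion.

Now $s=6$. If $\Gamma^2=-2$, then $-D^2=6$ and (\ref{eq:bessel}) is an equality:
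\begin{equation}\label{eq:sec}
K-2\Gamma\equiv\sum_{i=1}^6\pm A_i\quad\text{modulo }\Q C.
\end{equation}
Hence $\iota(\Gamma)\equiv\Gamma$, so $\iota(\Gamma)=\Gamma$, and being a section
$\Gamma$ is pointwise fixed. The fixed locus is smooth, so two such sections are
disjoint.

Suppose that a vertical $(-2)$-curve $\Theta$ meets $\Gamma$. Then
$\iota(\Theta)=\Theta$ and $\Theta\cdot\sum\pm A_i=-2$. By (\ref{eq:bessel})
exactly two of the numbers $\Theta\cdot A_i$ are non-zero, they are $\pm1$, and
equality holds. So for some $i\neq j$ and suitable signs the vertical divisor
$\Theta\pm A_i\pm A_j$ has square zero. By Zariski's lemma it is an integral
combination of fibres. Therefore $\Theta$ has odd multiplicity at $p_i$ and at
$p_j$. Now $\iota$ fixes the three points $p_i$, $p_j$ and $\Gamma\cap\Theta$ of
$\Theta\cong\bP^1$. It is then the identity on $\Theta$, although $p_i$ is an
isolated fixed point.
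\end{proof}

The vertical part $Z_v$ of $Z$ is thus disjoint from the horizontal part, and
$Z_v^2=Z_v\cdot(K+L-aC)=0$ gives $Z_v=0$. Intersecting $K+L$ with the components
of $Z$, we find
$$Z=\frac a2(\Gamma_1+\dots+\Gamma_n),\qquad an=8.$$
Let $A$ be one of the $A_i$, or its complement in the fibre containing it. Then
$Z\cdot A=(K+L)\cdot A\geq1$. On the other hand a section has intersection number
one with one of these two divisors, and zero with the other. So for each $i$ the
numbers $\Gamma_j\cdot A_i$ are not all equal. This excludes $n=1$. It also
excludes $n=2$, since (\ref{eq:bessel}) would give
$4=-(\Gamma_1-\Gamma_2)^2\geq6$. Hence $n=4$ and $a=2$. Then $K\cdot L=2$ and
$L\equiv K$, and in particular $S$ is minimal.

\begin{claim}
$q=0$.
\end{claim}

\begin{proof}
Otherwise the Albanese map $\alpha:S\to E$ has fibres $G$ of genus $2$ and
contracts $Z$. From $2K\equiv2C+Z$ we get $C\cdot G=2$. So
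$(f,\alpha):S\to\bP^1\times E$ has degree two. Its branch curve, of class
$2\delta$, has degree two on $\{t\}\times E$ and six on $\bP^1\times\{x\}$. By the
first property all its singularities are of type $A$ or $D$. Hence
$\chi=\frac12\delta\cdot(\delta+K_{\bP^1\times E})=2$, a contradiction.
\end{proof}

It remains to prove (iii). By (\ref{eq:sec}), $\Gamma_j-\Gamma_k$ is numerically
an integral combination of the $A_i$ plus a multiple of $C$. That multiple is
integral too, as one sees by intersecting with a section. So there is a torsion
class on $S$ which restricts to $w_j-w_k$ on $C$, where $w_j$ is the Weierstrass
point $\Gamma_j\cap C$. These differences generate a subgroup $(\Z/2)^3$ of
$\Pic(C)$. It contains the non-zero class
$$(L-K)|_C=w_1+w_2+w_3+w_4-2K_C.$$
Finally, restriction to $C$ is injective on torsion classes, because a
numerically trivial vertical divisor is the pullback of a divisor of degree zero
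on $\bP^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (and of \ref{A:two})]
Suppose that $L^2\geq2$ and that the adjoint map is not generically finite.
After contracting $(-1)$-curves we are in the situation \ref{ass}.

Let $L\cdot C=1$. The Index Theorem gives $C^2=0$. Since $L-C$ is not big and
$L\cdot(L-C)>0$, one has $L^2-2=(L-C)^2\leq0$. So $L^2=2$, and \ref{P:flat}
shows that we are in case (a).

Let $L\cdot C=2$, and put $k=K\cdot C>0$ and $M=(a-1)L-K$. As
$a(L-C)\sim M+Z$, the divisor $M$ is not big. Since $L\cdot M=a(L^2-2)\geq0$, it
follows that
$$0\geq M^2=a^2(L^2-4)+a(k+2)+K\cdot Z.$$
Hence $k+2\leq a(4-L^2)$, and in particular $L^2\leq3$. By the Index Theorem
$C^2\leq2$, and $C^2$ has the parity of $k$.

Suppose first that $k\leq2$ and $C^2>0$, so that $C^2=k$. Let $\rho:S\to S_0$ be
the map to the minimal model. Then $K_{S_0}^2\geq k$, by (\ref{eq:K}) if $k=2$,
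and $\rho^*K_{S_0}\cdot C\leq k$. The Index Theorem gives $K_{S_0}^2=k$ and
$C\equiv\rho^*K_{S_0}$, contrary to \ref{L:para}.

If $k=2$ and $C^2=0$, then \ref{P:g2} applies and $L^2=2$. We shall see in
\ref{P:quad} that this is case (b).

Suppose that $k\geq3$ and $L^2=3$. Then $a\geq k+2$, and (\ref{eq:K}) gives
$9\geq K^2\geq k^2-1$. So $k=3$ and $C^2=1$. Let $\pi:S'\to S$ be the blowing up
of the base point of $|C|$, with exceptional curve $E$. Then $F=\pi^*C-E$ is the
fibre of a fibration of genus $3$, and $L'=\pi^*L-E$ satisfies
$$L'^2=2,\qquad L'\cdot F=1,\qquad K_{S'}+L'=\pi^*(K+L).$$
This contradicts \ref{P:flat}, and Theorem \ref{T:main} is proved.

There remains $k\geq3$ and $L^2=2$. Then $a\geq3$ and
$9\geq K^2\geq2+a(k-2)\geq5$, so $k\leq4$. If $k=3$, then $C^2=1$, the genus is
$3$, and $a\leq5$ by (\ref{eq:CZ}). If $k=4$, then $a=3$, and $M^2\leq0$ gives
$K\cdot Z=0$. So $K^2=8$, $K\cdot L=4$ and $K\equiv2L$. A minimal surface of
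general type containing a $(-2)$-curve has $3c_2-K^2\geq9/2$ by \cite{Mi2},
whereas here $3c_2-K^2=4$. Hence $Z=0$ and $C\equiv L$, and $C$ has genus $4$.
For both values of $k$ we are in case (c).

The existence statements in \ref{A:two} are Examples \ref{E:quad}, \ref{E:a} and
\ref{E:c} below.
\end{proof}

\section{\bf Twisted bicanonical systems}

We recall the classical Campedelli surfaces (see \cite{Mi1}, \cite{Kul}). Let
$T=(\Z/2)^3$. Choose non-zero linear forms $\ell_\sigma$ on $\bP^2$, indexed by
$\sigma\in T\setminus\{0\}$, without common zero. They embed $\bP^2$ as a plane in
$\bP^6$. The preimage $Y$ of this plane under
$(x_\sigma)\mapsto(x_\sigma^2)$ is an intersection of four diagonal quadrics. The
group $G=\operatorname{Hom}(T,\pm1)$ acts on $Y$, with $\gamma\in G$ sending
$x_\sigma$ to $\gamma(\sigma)x_\sigma$.

A point is fixed by $\gamma\neq1$ exactly when either the three coordinates with
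$\gamma(\sigma)=1$ or the other four vanish. Any four non-zero elements of $T$
contain a set of one of these two kinds. So the action is free if and only if
\begin{enumerate}
\item[$(*)$] no four of the lines $\ell_\sigma=0$ have a common point, and no
three whose labels have sum zero.
\end{enumerate}
In particular the seven lines are then distinct.

\begin{exmp}\label{E:quad}
Take four points $P_1,\dots,P_4\in\bP^2$, no three collinear, and a basis
$\alpha,\beta,\eta$ of $T$. Label the six sides of the complete quadrangle as
follows:
$$\begin{array}{c|c|c|c|c|c}
P_1P_2&P_3P_4&P_1P_3&P_2P_4&P_2P_3&P_1P_4\\ \hline
\alpha&\alpha+\eta&\beta&\beta+\eta&\alpha+\beta&\alpha+\beta+\eta
\end{array}$$
Give the label $\eta$ to any line which avoids the seven intersection points of
the sides. The only triple points are the $P_j$, and at each of them the labels
have sum $\eta$. So $(*)$ holds.

The singularities of $Y$ are nodes, and they form one $G$-orbit over each $P_j$.
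Since $K_Y=\sO_Y(1)$, $K_Y^2=16$, $\chi(\sO_Y)=8$ and $q(Y)=0$, the minimal
resolution $S$ of $Y/G$ is a minimal surface of general type with $p_g=q=0$ and
$K^2=2$. It has exactly four $(-2)$-curves $\Gamma_j$, lying over the $P_j$. The
group $T$ embeds in $\Pic(S)$, and $x_\sigma\in H^0(K+\sigma)$. We call
$(S,\eta)$ a \emph{quadrangular pair}. It depends on two parameters, namely on
the seventh line.

The space $H^0(2K+\eta)$ has dimension three, so the three monomials
$x_\sigma x_{\sigma+\eta}$ form a basis. Their squares are the three pairs of
opposite sides, which lie in the pencil of conics through the $P_j$. Hence
$\varphi_{2K+\eta}$ maps $S$ onto a conic.
\end{exmp}

\begin{prop}\label{P:quad}
In \ref{P:g2}, $(S,L-K)$ is a quadrangular pair.
\end{prop}

\begin{proof}
Put $\eta=L-K$, and consider the \'etale cover of degree eight defined by $T$.
By Miyaoka (\cite{Mi1}, Theorem B; see also \cite{MPR}, Theorem 1.1) its
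canonical model is a complete intersection of four diagonal quadrics in the
coordinates $x_\sigma\in H^0(K+\sigma)$, $\sigma\in T\setminus\{0\}$. So it is
one of the surfaces $Y$ above. The group $G$ acts freely on $Y$, since an
involution cannot act freely on a tree of rational curves. Thus $(*)$ holds.

Again the monomials $x_\sigma x_{\sigma+\eta}$ form a basis of $H^0(2K+\eta)$. By
assumption the three conics $\ell_\sigma\ell_{\sigma+\eta}$, which have no common
component, map $\bP^2$ onto a curve. If they were linearly independent, their net
would be composite with a pencil of lines, and six of the lines would be
concurrent. So the three conics lie in a pencil.

No base point of this pencil is singular on one of the three conics, since it
would lie on four of the lines. Hence there are four distinct base points, and the
conics are the pairs of opposite sides of the quadrangle they span. At a vertex
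the three labels represent the non-zero classes of $T/\langle\eta\rangle$, so their
sum is $0$ or $\eta$. By $(*)$ it is $\eta$, which gives the labelling of
\ref{E:quad}. By $(*)$ again, the seventh line contains no vertex and no
intersection of opposite sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:twist}]
Put $L=K+\eta$, so that $h^0(K+L)=p_2(S)$. The conditions are necessary by
\ref{E:quad}. Conversely, suppose that $p_2(S)>2$ and that the map is not
generically finite. By \ref{T:main} we have $K^2\leq2$. If $K^2=2$, then
\ref{A:two} leaves only case (b), since in (a) one has $K\cdot C\neq L\cdot C$.

If $K^2=1$, then $\chi\geq2$, and \ref{P:num} gives $K\cdot C=1$ and
$\chi=a\leq2d=2$. By parity and the Index Theorem $C\equiv K$. Moreover $q=0$ and
$p_g=1$. A minimal surface with $K^2=p_g=1$ has no torsion (\cite{Bom},
\cite{Cat1}). As in \cite{CV}, we conclude that $C\sim K$, which is absurd because
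$h^0(C)\geq2$.
\end{proof}

\section{\bf Adjoint linear systems of small degree}

Outside the numerical class of $K$, no lower bound on $h^0(K+L)$ implies generic
finiteness.

\begin{exmp}\label{E:a}
Let $(S,\eta)$ be a quadrangular pair. The proof of \ref{A:two} shows that
\ref{P:g2} applies to $L=K+\eta$. So $S$ has a fibration $f$ of genus $2$, with
fibre $F$, and
$$2K+\eta\sim2F+\Gamma_1+\dots+\Gamma_4.$$
Put $N=K+\eta-\Gamma_4$. Then $N^2=0$, $N\cdot F=1$ and $K\cdot N=2$. The lines
through $P_4$ pull back to a pencil in $|2K|$ whose fixed part is exactly
$2\Gamma_4$. Hence $N$ is nef.

Let $\tau:S_n\to S$ be the base change of $f$ by a map $\bP^1\to\bP^1$ of degree
$n\geq1$ which is unramified over the critical values of $f$. Let $F_n$ be a
fibre of $S_n\to\bP^1$. Then $S_n$ is smooth, and
$$K_{S_n}\sim\tau^*K+(2n-2)F_n,\qquad\chi(\sO_{S_n})=2n-1.$$
So $S_n$ is minimal of general type. The divisor $L=\tau^*N+F_n$ is nef, with
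$L^2=2$, $L\cdot F_n=1$ and $K_{S_n}\cdot L=4n$. It follows that
$h^0(K_{S_n}+L)=4n$. On the other hand
$$K_{S_n}+L\sim(4n-1)F_n+\tau^*(\Gamma_1+\Gamma_2+\Gamma_3).$$
Thus the adjoint image is a rational normal curve of degree $4n-1$. This is case
(a) of \ref{A:two}.
\end{exmp}

Nor does ampleness of $K$ and $L$ allow one to lower the bound in \ref{T:main}.

\begin{exmp}\label{E:c}
On an elliptic curve $E$ choose points $y_1,y_2,y_3$ such that $y_1-y_2$ has
order two and $2y_3\sim y_1+y_2$. Let $z$ and $\phi$ be functions with divisors
$2y_1-2y_2$ and $y_1+y_2-2y_3$. None of $z$, $\phi$ and $z\phi$ is a square. So
adjoining $\xi=z^{1/4}$ and $\sqrt\phi$ gives a Galois cover $B\to E$ with group
$G=\langle\sigma,\tau\rangle\cong\Z/4\times\Z/2$, where
$$\sigma(\xi,\sqrt\phi)=(i\xi,\sqrt\phi),\qquad
\tau(\xi,\sqrt\phi)=(\xi,-\sqrt\phi).$$
The cover is branched only over $y_1$ and $y_2$, with inertia group
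$\langle\sigma^2\tau\rangle$. Hence $g(B)=5$, and $\xi$ has degree four on $B$.

Let $G$ act on the curve $H:w^2=x^8+1$ of genus $3$ by $\sigma(x,w)=(ix,w)$ and
$\tau(x,w)=(x,-w)$. The element $\sigma^2\tau$ has no fixed point on $H$. So $G$
acts freely on $H\times B$, and the quotient $S$ has $K$ ample, $\chi=1$ and
$K^2=8$.

The function $t=x/\xi$ is invariant. Let $C$ be its polar divisor on $S$. On
$H\times B$ the pullbacks of $C$ and $K$ have bidegrees $(2,4)$ and $(4,8)$, so
$K\equiv2C$. Then $L=3C-K$ is ample, $L^2=2$, and $h^0(K+L)=4$. The functions
$1,t,t^2,t^3$ therefore form a basis of $H^0(K+L)=H^0(3C)$, and the adjoint image
is a twisted cubic. This is case (c) of \ref{A:two}, with $g(C)=4$.
\end{exmp}

In both examples $L$ is numerically the sum of a nef class, possibly zero, and a
member of the pencil. Blow up a general point and subtract the exceptional curve
from the pullback of $L$. The result is nef, has square one, and has the same
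adjoint map. So for $L^2=1$ there are again exceptions with $h^0(K+L)$ unbounded.
They are restricted as follows.

\begin{prop}\label{P:one}
In \ref{ass}, let $L^2=1$ and $h^0(K+L)\geq18$. Then $|C|$ is a base point free
pencil of genus $2$ or $3$, and $L\cdot C=1$.
\end{prop}

\begin{question}
Does genus $3$ occur in \ref{A:two}, (c)? Does it occur in \ref{P:one}?
\end{question}

\begin{proof}[Proof of \ref{P:one}]
We have $a\geq17$. Suppose that $L\cdot C=2$. Then (\ref{eq:K}) and $K^2\leq9$
give $K\cdot C\leq2$, and (\ref{eq:CZ}) gives $C^2=0$. So $C$ has genus $2$, and
$K\cdot Z=K^2-1\leq2$ by \ref{L:tails}. A horizontal component $\Theta$ of $Z$
has multiplicity $\mu\leq4$, and
$$K\cdot\Theta=(aC+Z)\cdot\Theta\geq a+\mu\Theta^2\geq a-\mu(K\cdot\Theta+2).$$
Since $\mu K\cdot\Theta\leq2$, this gives $a\leq12$, a contradiction.

Hence $L\cdot C=1$. From $a\leq2d$ we get $\chi\leq d+1$. As $K+L$ is nef,
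$$a(K\cdot C+1)\leq(K+L)^2=K^2+4d-1\leq9\chi+4d-1\leq\tfrac{13}2a+8<7a.$$
So $K\cdot C\leq5$. If $C^2>0$, the Index Theorem gives $C\equiv L$, whence
$d\leq3$ and $a\leq6$. Therefore $C^2=0$, and $K\cdot C$ is $2$ or $4$.
\end{proof}

\end{document}
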